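\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\diag}{diag}

\title{Homology and K-theory of dihedral odometers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Scarparo's theorem that certain $(\Z\rtimes\Z_2)$-odometers violate the HK conjecture, including the determination of all their homology groups and K-groups. One calculation with two reflections of a finite cyclic group gives $K_0$ when read over $\Z$, and every odd homology group when read over $\Z_2$.
\end{abstract}

\maketitle

\section{Introduction}

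Let $(n_i)$ be a strictly increasing sequence of positive integers, each dividing the next. The maps $x\mapsto k\pm x$, for $k\in\Z$, define an action of $\G:=\Z\rtimes\Z_2$ on $X:=\varprojlim\Z_{n_i}$, which we call a dihedral odometer. Its crossed product was studied by Blackadar \cite[10.11.5(c)]{Bla}, who found the K-groups, and by Kumjian \cite{Kum}, who proved that it is AF.

Matui's HK conjecture \cite{Mat16} concerns second countable étale groupoids $G$ which are minimal and essentially principal, and whose unit space is a Cantor set. It asserts that
\[
K_j(C^*_r(G))\simeq\bigoplus_{k\geq 0}H_{2k+j}(G)\qquad(j=0,1).
\]
Scarparo \cite[Proposition 3.3 and Theorem 3.5]{Sca} disproved it by determining both sides for all dihedral odometers. A principal counterexample was later found by Deeley \cite{Dee}, and Deeley and Willett \cite{DW} fitted Scarparo's examples into a revised rational conjecture.

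The proof in \cite{Sca} has three separate parts. The group $K_0$ comes from a theorem of Bratteli, Evans and Kishimoto \cite{BEK}, as corrected by Thomsen \cite{Tho}. The group $H_1$ comes from transfer maps, and the higher odd homology from an analysis of the $\Z_2$-modules $C(X,\Z)$ given by the two generating reflections. Ortega and Scarparo \cite{OSc} extended the homology computation to all Cantor minimal $\G$-systems, again relying on \cite{BEK} and \cite{Tho} for the K-theory. The work closest to ours is that of Ortega and Sanchez \cite{OSa}. For the inductive system corresponding to $n_i=2^i$, they compute $K_0$ directly from the connecting maps, and then treat $H_1$ and the higher homology by two further arguments.

In this note, we replace the three parts by one, valid for every sequence $(n_i)$. The point is to divide $K_0$ by the classes of projections in $C(X)$. At each finite level, the quotient and the odd homology groups then have the same two generators, and these obey the same rules. The connecting maps are diagonal in a suitable basis, so the limits can be read off. Apart from formal properties of the two theories, we need only their textbook values on $\Z_2*\Z_2$.

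The passage to finite levels is not new: see \cite{Gre}, \cite{Car} and \cite[Section 2]{Sca}. Our rules are in substance the classical double coset formula for a subgroup of order two, and Miller and Steinberg \cite{MS} have treated transfers in homology and K-theory in parallel. What we add is the common calculation. The results of \cite{Sca} on the AH conjecture are a separate matter and are not discussed here.

Section \ref{pre} fixes notation and recalls the standard facts that we use. Section \ref{count} contains the calculation and the theorem.

\section{Preliminaries}\label{pre}

\subsection{Dihedral odometers}\label{odo}

We view $\G$ as the group of translations $x\mapsto k+x$ and \emph{reflections} $s_k\colon x\mapsto k-x$, for $k\in\Z$. It acts by these formulas on $\Z$, on each $\Z_n:=\Z/n\Z$ and on $X$. The stabilizer of $0\in\Z_n$ is
\[
\Lambda_n:=n\Z\rtimes\Z_2=\langle s_0\rangle*\langle s_n\rangle,
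\]
so $X$ is the odometer $\varprojlim\G/\Lambda_{n_i}$ of \cite{Sca}.

Let $G$ be the transformation groupoid of $\G\curvearrowright X$. It is second countable and étale, and we use the standard identifications $C^*_r(G)\simeq C(X)\rtimes_r\G$ and $H_*(G)\simeq H_*(\G,C(X,\Z))$ (see \cite{Mat12}).

The action is transitive on each $\Z_{n_i}$, so $G$ is minimal. Every non-empty open subset of $X$ contains infinitely many points of $\Z\subset X$, whereas a non-trivial element of $\G$ fixes at most one of them. Thus $X$ is a Cantor set and $G$ is essentially principal. All the hypotheses of the HK conjecture are therefore satisfied.

\subsection{The infinite dihedral group}

We write $\delta_g$ for the unitary associated with a group element $g$ in a group $C^*$-algebra or a crossed product. The following facts are classical.

\begin{proposition}\label{dihedral}
Let $\Lambda=\langle a\rangle*\langle b\rangle$, where $a$ and $b$ have order two.
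\begin{enumerate}
\item[(i)] For even $d>0$, we have $H_d(\Lambda)=0$. For odd $d$, the group $H_d(\Lambda)$ is the direct sum of the images of $H_d(\langle a\rangle)$ and $H_d(\langle b\rangle)$, each isomorphic to $\Z_2$.
\item[(ii)] We have $K_1(C^*_r(\Lambda))=0$, and $K_0(C^*_r(\Lambda))$ is free abelian on the classes of $1$, $p:=(1+\delta_a)/2$ and $q:=(1+\delta_b)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see \cite[Sections II.3 and II.7]{Bro}.

As $\Lambda$ is amenable, $C^*_r(\Lambda)$ is the universal unital $C^*$-algebra of two projections. By \cite{RS}, this is the algebra of continuous maps $[0,1]\to M_2(\C)$ which are diagonal at the endpoints, with $p(0)=p(1)=q(1)=\diag(1,0)$ and $q(0)=\diag(0,1)$. Evaluation at the endpoints gives the exact sequence
\[
0\to K_0(C^*_r(\Lambda))\to\Z^4\to\Z\to K_1(C^*_r(\Lambda))\to0,
\]
whose middle map is $u\mapsto\pm(u_1+u_2-u_3-u_4)$. This map is onto, and the images $(1,1,1,1)$, $(1,0,1,0)$, $(0,1,1,0)$ of $[1]$, $[p]$, $[q]$ form a basis of its kernel.
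\end{proof}

\subsection{Finite levels}

For $n\geq1$, put
\[
B_n:=C(\Z_n,\Z),\qquad A_n:=C(\Z_n)\rtimes_r\G,\qquad e_n:=1_{\{0\}}\in B_n.
\]
Pulling functions back along $\Z_{mn}\to\Z_n$ gives inclusions $B_n\subset B_{mn}$ and $A_n\subset A_{mn}$. The union of the $B_{n_i}$ is $C(X,\Z)$, and the union of the $A_{n_i}$ is dense in $C(X)\rtimes_r\G$. Hence
\begin{equation}\label{limits}
H_*(G)\simeq\varinjlim H_*(\G,B_{n_i}),\qquad K_*(C^*_r(G))\simeq\varinjlim K_*(A_{n_i}).
\end{equation}
Since $e_n$ is a sum of $m$ translates of $e_{mn}$, in both $H_0$ and $K_0$ we have
\begin{equation}\label{unit}
[e_n]\mapsto m[e_{mn}].
\end{equation}

\begin{lemma}\label{level}
The inclusion $\Lambda_n\subset\G$, together with the map of coefficients $1\mapsto e_n$, induces an isomorphism $H_*(\Lambda_n)\to H_*(\G,B_n)$. The map $\delta_g\mapsto e_n\delta_g$ induces an isomorphism $K_*(C^*_r(\Lambda_n))\to K_*(A_n)$.
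\end{lemma}

\begin{proof}
The first claim is Shapiro's lemma \cite[III.6.2]{Bro}.

The projection $e_n$ commutes with $C^*_r(\Lambda_n)\subset A_n$, and $e_n\delta_ge_n=0$ for $g\notin\Lambda_n$. So $y\mapsto e_ny$ is a $*$-homomorphism from $C^*_r(\Lambda_n)$ onto $e_nA_ne_n$. It is injective, because the canonical expectation onto $C(\Z_n)$ sends $e_ny^*y$ to $\tau(y^*y)e_n$, where $\tau$ is the canonical faithful trace. Finally, the $n$ translates of $e_n$ are unitarily equivalent and add up to $1$, so $A_n\simeq M_n(e_nA_ne_n)$.
\end{proof}

\section{The counterexamples}\label{count}

Fix an odd number $d\geq1$. Throughout this section, $E_n$ and $\Bbbk$ may be read in either of two ways:
\begin{align*}
\text{(K)}\qquad E_n&:=K_0(A_n)/\Z\cdot[e_n],&\Bbbk&:=\Z;\\
\text{(H)}\qquad E_n&:=H_d(\G,B_n),&\Bbbk&:=\Z_2.
\end{align*}
In both cases there are connecting maps $E_n\to E_{mn}$, by \eqref{unit}.

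To a reflection $s$ and an $s$-invariant set $U\subset\Z_n$ we attach an element $\langle s,U\rangle\in E_n$. In case (K), it is the class of the projection $1_U(1+\delta_s)/2$. In case (H), it is the image of the generator of $H_d(\langle s\rangle)\simeq\Z_2$ under the map induced by $\langle s\rangle\subset\G$ and the map of coefficients $1\mapsto1_U$. By construction, a connecting map replaces $U$ by its preimage. Proposition \ref{dihedral} and Lemma \ref{level} show that $E_n$ is the free $\Bbbk$-module on
\[
\alpha_n:=\langle s_0,\{0\}\rangle\quad\text{and}\quad\beta_n:=\langle s_n,\{0\}\rangle.
\]

\begin{lemma}\label{rules}
For $s$ and $U$ as above and $g\in\G$,
\[
\langle gsg^{-1},gU\rangle=\langle s,U\rangle=\sum_{x\in U,\ sx=x}\langle s,\{x\}\rangle.
\]
\end{lemma}

\begin{proof}
The first equality holds because conjugation by $g$ induces the identity on $K_0(A_n)$ and on $H_d(\G,B_n)$ (see \cite[III.8.1]{Bro}).

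Since $\langle s,U\rangle$ is additive in $U$, it remains to see that $\langle s,\{x,sx\}\rangle=0$ when $sx\neq x$. In case (K), the element $v:=(1+\delta_s)1_{\{x\}}/\sqrt2$ satisfies
\[
vv^*=1_{\{x,sx\}}(1+\delta_s)/2,\qquad v^*v=1_{\{x\}},
\]
and $[1_{\{x\}}]=[e_n]$. In case (H), the map of coefficients factors through the free $\Z[\langle s\rangle]$-module $C(\{x,sx\},\Z)$, whose homology in degree $d$ is zero.
\end{proof}

From now on, the two cases need not be distinguished.

\begin{lemma}\label{key}
The map $E_n\to E_{mn}$ sends
\[
(\alpha_n,\beta_n)\mapsto
\begin{cases}
(\alpha_{mn},\ \beta_{mn})&\text{if $m$ is odd,}\\
(\alpha_{mn}+\beta_{mn},\ 0)&\text{if $m$ is even.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The images are $\langle s_0,U\rangle$ and $\langle s_n,U\rangle$, where $U:=\{jn:j\in\Z_m\}\subset\Z_{mn}$. By Lemma \ref{rules}, only fixed points contribute. The reflections $s_0$ and $s_n$ act on $U$ by $j\mapsto-j$ and $j\mapsto1-j$, so between them they have exactly two fixed points.

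The first is $0$. It is fixed by $s_0$ and contributes $\alpha_{mn}$.

The second is represented by the integer $x:=\lceil m/2\rceil n$. It is fixed by $s_c$, where $c:=0$ for even $m$ and $c:=n$ for odd $m$. In either case $2x-c=mn$. The reflection $s_x$ takes $x$ to $0$ and conjugates $s_c$ to $s_{2x-c}=s_{mn}$. By Lemma \ref{rules}, this point contributes $\langle s_{mn},\{0\}\rangle=\beta_{mn}$.
\end{proof}

\begin{theorem}[Scarparo]\label{main}
Let $G$ be the transformation groupoid of the dihedral odometer associated with $(n_i)$, and let $R:=\{l/n_i:l\in\Z,\ i\geq1\}$. Put $r:=1$ if infinitely many of the ratios $n_{i+1}/n_i$ are even, and $r:=2$ otherwise. Then
\[
K_0(C^*_r(G))\simeq R\oplus\Z^r,\qquad K_1(C^*_r(G))=0,
\]
and, for every $k\geq1$,
\[
H_0(G)\simeq R,\qquad H_{2k-1}(G)\simeq(\Z_2)^r,\qquad H_{2k}(G)=0.
\]
In particular, $G$ is a counterexample to the HK conjecture in both degrees.
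\end{theorem}

\begin{proof}
We take the limits in \eqref{limits}. By Proposition \ref{dihedral} and Lemma \ref{level}, the groups $K_1$ and $H_{2k}$ vanish at every level. Moreover, $[e_n]$ generates an infinite cyclic subgroup of $K_0(A_n)$, and also generates $H_0(\G,B_n)\simeq\Z$. By \eqref{unit}, both systems of cyclic groups have limit $R$.

In the bases $(\alpha_n+\beta_n,\beta_n)$, Lemma \ref{key} says that $E_n\to E_{mn}$ is $\diag(1,1)$ for odd $m$ and $\diag(1,0)$ for even $m$. Therefore
\[
\varinjlim E_{n_i}\simeq\Bbbk^r.
\]
In case (H), this is the formula for the odd homology. In case (K), it gives an exact sequence
\[
0\to R\to K_0(C^*_r(G))\to\Z^r\to0,
\]
which splits because $\Z^r$ is free.

The hypotheses of the conjecture were checked in Section \ref{odo}. Its conclusion fails in degree $1$ because $K_1(C^*_r(G))=0\neq H_1(G)$. It fails in degree $0$ because $K_0(C^*_r(G))$ has rank $1+r$, while $\bigoplus_{k\geq0}H_{2k}(G)\simeq R$ has rank $1$.
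\end{proof}

\begin{thebibliography}{99}

\bibitem{Bla}
{\sc Blackadar, B.}
\newblock {\em $K$-theory for operator algebras}.
\newblock MSRI Publications 5, Springer-Verlag, New York, 1986.

\bibitem{BEK}
{\sc Bratteli, O., Evans, D.~E., and Kishimoto, A.}
\newblock Crossed products of totally disconnected spaces by $Z_2*Z_2$.
\newblock {\em Ergodic Theory Dynam. Systems 13} (1993), 445--484.

\bibitem{Bro}
{\sc Brown, K.~S.}
\newblock {\em Cohomology of groups}.
\newblock Graduate Texts in Mathematics 87, Springer-Verlag, New York, 1982.

\bibitem{Car}
{\sc Carri\'on, J.~R.}
\newblock Classification of a class of crossed product $C^*$-algebras associated with residually finite groups.
\newblock {\em J. Funct. Anal. 260} (2011), 2815--2825.

\bibitem{Dee}
{\sc Deeley, R.~J.}
\newblock A counterexample to the HK-conjecture that is principal.
\newblock {\em Ergodic Theory Dynam. Systems 43} (2023), 1829--1846.

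\bibitem{DW}
{\sc Deeley, R.~J., and Willett, R.}
\newblock The rational HK-conjecture: transformation groupoids and a revised version.
\newblock arXiv:2402.06837 (2024).

\bibitem{Gre}
{\sc Green, P.}
\newblock The structure of imprimitivity algebras.
\newblock {\em J. Funct. Anal. 36} (1980), 88--104.

\bibitem{Kum}
{\sc Kumjian, A.}
\newblock An involutive automorphism of the Bunce-Deddens algebra.
\newblock {\em C. R. Math. Rep. Acad. Sci. Canada 10} (1988), 217--218.

\bibitem{Mat12}
{\sc Matui, H.}
\newblock Homology and topological full groups of \'etale groupoids on totally disconnected spaces.
\newblock {\em Proc. Lond. Math. Soc. (3) 104} (2012), 27--56.

\bibitem{Mat16}
{\sc Matui, H.}
\newblock \'Etale groupoids arising from products of shifts of finite type.
\newblock {\em Adv. Math. 303} (2016), 502--548.

\bibitem{MS}
{\sc Miller, A., and Steinberg, B.}
\newblock Homology and K-theory for self-similar actions of groups and groupoids.
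\newblock arXiv:2409.02359 (2024).

\bibitem{OSa}
{\sc Ortega, E., and Sanchez, A.}
\newblock The homology of the groupoid of the self-similar infinite dihedral group.
\newblock {\em Math. Scand.} (2022). arXiv:2011.02554.

\bibitem{OSc}
{\sc Ortega, E., and Scarparo, E.}
\newblock Almost finiteness and homology of certain non-free actions.
\newblock {\em Groups Geom. Dyn.} (2023). arXiv:2007.02329.

\bibitem{RS}
{\sc Raeburn, I., and Sinclair, A.~M.}
\newblock The $C^*$-algebra generated by two projections.
\newblock {\em Math. Scand. 65} (1989), 278--290.

\bibitem{Sca}
{\sc Scarparo, E.}
\newblock Homology of odometers.
\newblock {\em Ergodic Theory Dynam. Systems 40} (2020). Numbering as in arXiv:1811.05795.

\bibitem{Tho}
{\sc Thomsen, K.}
\newblock The homoclinic and heteroclinic $C^*$-algebras of a generalized one-dimensional solenoid.
\newblock {\em Ergodic Theory Dynam. Systems 30} (2010), 263--308.

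\end{thebibliography}
\end{document}
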